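\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dn}{\Delta_n}
\newcommand{\est}{\widehat{\varphi}_N}
\newcommand{\dist}{\operatorname{dist}}

\title{An Elementary Proof of the $L^2$-Rate for the Diffusion-Interaction Function in Particle Systems}
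\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Amorino, Pina and Podolskij recently stated a logarithmic $L^2$-rate for a wavelet least squares estimator of the interaction function in the diffusion coefficient of a discretely observed particle system. We give a short, self-contained proof of their theorem. The probabilistic part compares the particles with their initial positions and needs no mean-field limit, chaining or heat kernel bounds. The deconvolution part consists of a count of the small singular values of a triangular matrix. The argument dispenses with the ellipticity assumption, removes the $\log\log$ factor and improves the exponent attached to the smoothness.
\end{abstract}

\tableofcontents

\section{Introduction}

Diffusions coupled through their empirical measure are a basic model for large populations, and their probabilistic theory goes back to McKean \cite{McK,Szn}. The recovery of the interaction from observed trajectories is a younger subject. For an interaction in the drift, nonparametric methods include kernel estimators \cite{DMH}, maximum likelihood \cite{YCY}, least squares over sieves \cite{BPZ} and Bayesian procedures \cite{NPR}.

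Amorino, Pina and Podolskij \cite{APP} place the unknown function $\varphi$ in the volatility. Their model is
\begin{equation}\label{eq:IPS}
dX^i_t=b(X^i_t,\mu^N_t)\,dt+(\varphi\star\mu^N_t)(X^i_t)\,dW^i_t,
\qquad \mu^N_t=\frac1N\sum_{i=1}^N\delta_{X^i_t},
\end{equation}
where $W^1,\dots,W^N$ are independent Brownian motions. The particles are observed at the times $t_j=j\dn$, $0\le j\le n$, with $\dn=T/n$ and $T$ fixed. Put $\eta=N^{-1/2}\vee\dn$. For $\varphi$ in a wavelet class with decay index $r_1$ and smoothness index $r_2$, their main result \cite[Theorem 4.3]{APP} is that a least squares estimator $\est$ satisfies
\begin{equation}\label{eq:APP}
\E\|\est-\varphi\|_2^2\lesssim(\log\eta^{-1})^{-r_1+1/2}
+\Big(\frac{\log\eta^{-1}}{\log\log\eta^{-1}}\Big)^{-r_2+1/2}.
\end{equation}
Their argument, the only one we know of, passes through the McKean--Vlasov limit. It combines propagation of chaos, Wasserstein rates for empirical measures \cite{FG}, chaining in Orlicz norms, Aronson's estimates \cite{Aro}, Cartan's minimum modulus theorem \cite{Lev} and two lemmas from \cite{BPZ}.

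The aim of this paper is to prove \eqref{eq:APP} without any of these tools. We keep the estimator of \cite{APP} and the general plan, which is to obtain a polynomial bound in a weak norm and then deconvolve. Three observations shorten the work. First, all functions in the class have a common integrable Fourier envelope, so every supremum over the class reduces to a second moment at a fixed frequency. Second, a logarithmic rate is insensitive to polynomial losses. We may therefore use only a short initial time interval, on which $\mu_t^N$ is close to the initial law $\mu_0$. Third, convolution with $\mu_0$ acts on polynomials with determinant one, so it has few small singular values. This replaces all lower bounds on $\widehat\mu_0$. The outcome is the stronger estimate
\[
\E\|\est-\varphi\|_2^2\lesssim(\log\eta^{-1})^{-s}
\qquad\text{whenever } 0<s\le r_1-\tfrac12\ \text{ and }\ s<r_2+\tfrac12,
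\]
under fewer assumptions. We do not reprove the explicit polynomial rates of \cite{APP} in the intrinsic norm, since they are not needed for \eqref{eq:APP}.

Several of our devices are borrowed. Deconvolution against the initial law at small times is used by Nickl, Pavliotis and Ray \cite{NPR} for drift interactions on the torus. Bounding a supremum through a Fourier representation is standard; see for instance \cite{Bar}. The triangular action of convolution on polynomials is classical and underlies the method of moments. The passage from a dimension bound to a pointwise bound by translation comes from the Nikolskii inequality for shift invariant spaces of Borwein and Erd\'elyi \cite{BE}; see also \cite{EMM}. Our low-pass kernels are the iterated convolution cutoffs usually attributed to Ehrenpreis; see \cite[Chapter 1]{Hor}. Each of these is proved below in the form in which it is used.

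Section \ref{sec:est} recalls the estimator and bounds its error in a weak norm. Section \ref{sec:L2} contains the deconvolution inequality and the main theorem. The auxiliary statements and the deferred proofs are collected in Section \ref{sec:proofs}.

\subsection{Notation and probabilistic tools}

We write $\|\cdot\|_p$ for the norm of $L^p(\R)$ and $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\R)$. For a function or a finite measure $\nu$, set $\widehat\nu(u)=\int e^{-\ii ux}\nu(dx)$ and $(f\star\nu)(x)=\int f(x-y)\nu(dy)$. The symbol $\est$ always denotes the estimator. Throughout, $\eta<1$.

The constants in $\lesssim$, and the positive constants $c,c_0,c_1,\dots$, depend only on fixed parameters: $T$, $\|b\|_\infty$, the wavelet basis, and the numbers $a_0,C,r_1,r_2,\beta,s$ introduced below. In particular they do not depend on $N$, $n$ or $\varphi$.

From stochastic calculus we use It\^o's isometry and the exponential inequality \cite[Chapter IV]{RY}: a continuous martingale with $M_0=0$ and $\langle M\rangle_t\le v$ satisfies $\P(|M_t|>x)\le2e^{-x^2/(2v)}$ for $x>0$.

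\subsection{Main assumptions}

\begin{assumption}\label{ass}
The process $(X^i)_{i\le N}$ solves \eqref{eq:IPS} on $[0,T]$, and the following hold.
\begin{itemize}
\item[$\mathcal H_1)$] The drift $b$ is measurable and bounded.
\item[$\mathcal H_2)$] The volatilities $\sigma^i_t:=(\varphi\star\mu^N_t)(X^i_t)$ are non-negative.
\item[$\mathcal H_3)$] The $X_0^i$ are i.i.d.\ with a density $\mu_0$ satisfying
$a_0^{-1}e^{-a_0x^2}\le\mu_0(x)\le a_0e^{-x^2/a_0}$ for some $a_0\ge1$ and all $x\in\R$.
\end{itemize}
\end{assumption}

\noindent
All three conditions are among the hypotheses of \cite[Theorem 4.3]{APP}. The upper bound in $\mathcal H_3)$ gives a constant $a\ge1$ such that
\begin{equation}\label{eq:mgf}
\int e^{\kappa|y|}\mu_0(dy)\le e^{a\kappa^2},\qquad\kappa\ge1.
\end{equation}

\section{Construction of the estimator and a weak error bound}\label{sec:est}

\subsection{Construction of the estimator}

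Let $\xi$ and $\psi$ be a real scaling function and its mother wavelet, supported in $[-c_0,c_0]$ with $c_0\ge1$, such that $|\widehat\xi(u)|+|\widehat\psi(u)|\lesssim(1+|u|)^{-w}$. The functions $\psi_{-1,l}=\xi(\cdot-l)$ and $\psi_{jl}=2^{j/2}\psi(2^j\cdot-l)$, $j\ge0$, $l\in\Z$, form an orthonormal basis of $L^2(\R)$. Fix $C>0$ and
\begin{equation}\label{eq:r}
r_1>1,\qquad 1<r_2<w
\end{equation}
(in \cite{APP} one has $r_1>3/2$). The parameter class is
\[
\cS=\Big\{f=\sum_{j\ge-1}\sum_{l\in\Z}c_{jl}\psi_{jl}:\ |c_{jl}|\le C\,2^{-j(r_2+1/2)}(1+|l|)^{-r_1}\Big\}.
\]
Differences of elements of $\cS$ lie in $2\cS$. The sieve $\cS_{A,J}$ consists of those $f\in\cS$ whose expansion involves only wavelets with $j<J$ and support in $[-A,A]$. The estimator of \cite{APP} is a measurable minimizer
\begin{equation}\label{eq:est}
\est\in\operatorname*{arg\,min}_{f\in\cS_{A,J}}\ \frac1{Nn}\sum_{i=1}^N\sum_{j=0}^{n-1}\Big((f\star\mu^N_{t_j})(X^i_{t_j})-Y_{ij}\Big)^2,
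\quad Y_{ij}=\sqrt{\frac{\pi}{2\dn}}\,|X^i_{t_{j+1}}-X^i_{t_j}|.
\end{equation}
We only ask that the sieve be large enough: for some fixed $\beta>0$,
\begin{equation}\label{eq:sieve}
A\ge\sqrt{2\beta\log\eta^{-1}},\qquad 2^J\ge\eta^{-\beta}.
\end{equation}

From now on, powers of $2^j$ are read as $1$ at the level $j=-1$. This affects only constants, and it gives at all levels
\begin{equation}\label{eq:psi}
\|\psi_{jl}\|_\infty\lesssim2^{j/2},\qquad\|\psi_{jl}\|_1\lesssim2^{-j/2},\qquad
|\widehat\psi_{jl}(u)|\lesssim2^{-j/2}(1+2^{-j}|u|)^{-w}.
\end{equation}
Let $\omega(u)=(1+|u|)^{-r_2}$ and $\alpha=(1\wedge(r_2-1))/2$, so that $\int(1+|u|^\alpha)\omega(u)\,du<\infty$. The next lemma is a variant of \cite[Lemma 3.2]{APP}, which is quoted there from \cite{BPZ}.

\begin{lemma}\label{lem:class}
Every $f\in2\cS$ satisfies
\[
\|f\|_1+\|f\|_\infty\lesssim1,\qquad|\widehat f(u)|\lesssim\omega(u),\qquad|f(x)-f(y)|\lesssim|x-y|^\alpha.
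\]
The levels $j\ge J$ of its expansion contribute $\lesssim2^{-Jr_2}$ in the supremum norm.
\end{lemma}

\begin{proof}
Since $r_1>1$, we have $\sum_l|c_{jl}|\lesssim2^{-j(r_2+1/2)}$. With \eqref{eq:psi}, this gives the bounds in $L^1$ and $L^\infty$, and also
\[
|\widehat f(u)|\lesssim\sum_j2^{-j(r_2+1)}(1+2^{-j}|u|)^{-r_2}\le\sum_j2^{-j}\omega(u).
\]
The H\"older bound follows from Fourier inversion and $|e^{\ii ux}-e^{\ii uy}|\le2|u|^\alpha|x-y|^\alpha$.
\end{proof}

\noindent
Thus, for $\varphi\in\cS$, both coefficients of \eqref{eq:IPS} are bounded. It\^o's isometry, the exponential inequality and $\mathcal H_3)$ then yield, for $t,t'\le T$ and $x\ge0$,
\begin{equation}\label{eq:X}
\E|X^i_t-X^i_{t'}|^2\lesssim|t-t'|,\qquad\P(|X^i_t|>x)\lesssim e^{-cx^2}.
\end{equation}

\subsection{Error bound at the initial law}

For a probability measure $\nu$, define
\[
Q(f,\nu)=\int(f\star\nu)^2\,d\nu,\qquad\|f\|_{N,n}^2=\frac1n\sum_{j=0}^{n-1}Q(f,\mu^N_{t_j}).
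\]
Least squares controls $\|\est-\varphi\|_{N,n}$. The following result transfers this control to the single measure $\mu_0$.

\begin{theorem}\label{thm:weak}
Under Assumption \ref{ass}, \eqref{eq:r} and \eqref{eq:sieve}, there is $\gamma>0$ such that
$\E\,Q(\est-\varphi,\mu_0)\lesssim\eta^\gamma$, uniformly in $\varphi\in\cS$.
\end{theorem}

\begin{proof}
For $f\in2\cS$, Fourier inversion gives
\[
Q(f,\nu)=\frac1{4\pi^2}\iint\widehat f(u)\widehat f(v)\,\widehat\nu(u)\widehat\nu(v)\widehat\nu(-u-v)\,du\,dv.
\]
Put $D_t=|\widehat{\mu^N_t}-\widehat\mu_0|$. Characteristic functions are bounded by one, so
\[
|Q(f,\mu^N_t)-Q(f,\mu_0)|\lesssim\Gamma_t:=\iint\omega(u)\omega(v)\big(D_t(u)+D_t(v)+D_t(u+v)\big)\,du\,dv,
\]
and $\Gamma_t$ does not depend on $f$. By \eqref{eq:X} and the independence of the $X^i_0$,
\[
\E D_t(u)\le\frac1N\sum_i\E|e^{-\ii uX^i_t}-e^{-\ii uX^i_0}|+\E D_0(u)\lesssim|u|^\alpha t^{\alpha/2}+N^{-1/2}.
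\]
Hence $\E\Gamma_t\lesssim t^{\alpha/2}+\eta$. Take $f=\est-\varphi$ and $\theta\in(0,1]$, and average over the $\lceil\theta n\rceil$ observation times with $t_j<\theta T$. Since $Q\ge0$, we obtain
\[
\E\,Q(f,\mu_0)\lesssim\theta^{-1}\E\|f\|_{N,n}^2+\theta^{\alpha/2}+\eta.
\]
Proposition \ref{prop:LS} below shows that $\E\|f\|^2_{N,n}\lesssim\eta^{\gamma'}$ for some $\gamma'>0$. The choice $\theta=\eta^{\gamma'/2}$ ends the proof.
\end{proof}

\section{Analysis of the $L^2$-error}\label{sec:L2}

Theorem \ref{thm:weak} makes $(\est-\varphi)\star\mu_0$ small on an interval of length of order $\sqrt{\log\eta^{-1}}$. The following deterministic statement turns this into a bound on the whole line. Fix an exponent $s$ with
\begin{equation}\label{eq:s}
0<s\le r_1-\tfrac12,\qquad s<r_2+\tfrac12.
\end{equation}

\begin{proposition}\label{prop:stab}
Assume \eqref{eq:mgf} and \eqref{eq:r}. There is a constant $D$ such that, if $B\ge3$ and $f\in2\cS$ satisfy
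\begin{equation}\label{eq:small}
\int_{-DB}^{DB}|(f\star\mu_0)(x)|\,dx\le e^{-DB^2},
\end{equation}
then $\|f\|_2^2\lesssim B^{-2s}$.
\end{proposition}

\noindent
We prove this in Section \ref{sec:stab}. It leads directly to the main result.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, \eqref{eq:r} and \eqref{eq:sieve}, for every $s$ as in \eqref{eq:s},
\[
\E\|\est-\varphi\|_2^2\lesssim(\log\eta^{-1})^{-s},\qquad\text{uniformly in }\varphi\in\cS.
\]
\end{theorem}

\begin{proof}
Let $f=\est-\varphi\in2\cS$. For $B\ge3$, the Cauchy--Schwarz inequality and the lower bound in $\mathcal H_3)$ give
\[
\int_{-DB}^{DB}|f\star\mu_0|\le Q(f,\mu_0)^{1/2}\Big(\int_{-DB}^{DB}\frac{dx}{\mu_0(x)}\Big)^{1/2}\le Q(f,\mu_0)^{1/2}e^{c_1B^2}.
\]
Define $B>0$ by $e^{-(c_1+D)B^2}=\eta^{\gamma/4}$, so that $B^2$ is a constant multiple of $\log\eta^{-1}$. We may assume $B\ge3$, because $\|f\|_2\lesssim1$ settles the other case. Then \eqref{eq:small} holds on the event $\{Q(f,\mu_0)\le\eta^{\gamma/2}\}$. By Theorem \ref{thm:weak} and Markov's inequality, the complementary event has probability $\lesssim\eta^{\gamma/2}$. Proposition \ref{prop:stab} now yields $\E\|f\|_2^2\lesssim B^{-2s}+\eta^{\gamma/2}\lesssim(\log\eta^{-1})^{-s}$.
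\end{proof}

\begin{corollary}[Theorem 4.3 of \cite{APP}]\label{cor:APP}
Suppose that Assumption \ref{ass} and \eqref{eq:r} hold. Let $A=\sqrt{2\beta\log\eta^{-1}}$ with any $\beta>0$, and let $2^J$ be of order $(\eta^{-1}/\log\eta^{-1})^{1/(4r_2+6)}$. Then \eqref{eq:APP} holds as $\eta\to0$, uniformly in $\varphi\in\cS$. In that bound, $\eta^{-1}$ may be replaced by
\begin{itemize}
\item[(i)] $N$, if $\dn\sqrt N\to0$;
\item[(ii)] $\dn^{-1}$, if $\dn\sqrt N\to\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
For small $\eta$, condition \eqref{eq:sieve} holds with $\beta\wedge(4r_2+7)^{-1}$ in place of $\beta$. Apply Theorem \ref{thm:main} with $s=(r_1\wedge r_2)-1/2$. Eventually $\eta=N^{-1/2}$ in case (i) and $\eta=\dn$ in case (ii).
\end{proof}

\noindent
In \cite{APP} the choice of $2^J$ is written with the symbol $O(\cdot)$. We read it as an exact order, which is how it is used there to control the approximation error.

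\subsection{Understanding the assumptions and the rate}

The remarks in this subsection play no part in the proofs.

\begin{remark}\rm
The theorem in \cite{APP} also assumes $\varphi\star\mu_t\ge\mathfrak m>0$ on $\R$, where $\mu_t$ is the mean-field law. Functions in $\cS$ are bounded and vanish at infinity, so $\varphi\star\mu_t$ vanishes at infinity too, and this condition cannot hold. Removing it therefore matters. Our assumptions are satisfied by nontrivial models. Normalize $\xi$ so that $\sum_l\xi(\cdot-l)=1$, and let $\varphi=C\sum_l(l_0+|l|)^{-r_1}\xi(\cdot-l)$. Then $\varphi\in\cS$ and $\varphi(x)=C(l_0+|x|)^{-r_1}(1+O(1/l_0))$ uniformly in $x$, so $\varphi>0$ for large $l_0$.
\end{remark}

\begin{remark}\rm
It is useful that the window in Proposition \ref{prop:stab} need not contain the support of the sieve. In the notation of \cite[Section 5.2.4]{APP}, that inclusion forces $\beta<b_1$, while the threshold exponent must satisfy $a>b_1/\sigma_1^2$. The last step there, based on \cite[Proposition 3.3]{APP}, requires $a<\beta/(4\sigma_2^2)$. As $\sigma_1\le\sigma_2$, we do not see how to meet all three constraints. No such competition arises above.
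\end{remark}

\begin{remark}\rm
The proof of Proposition \ref{prop:stab} treats the coefficients with $2^j(1+|l|)$ smaller than roughly $B$ as determined by the data. The others are bounded by the definition of $\cS$, which gives $B^{1-2r_1}$ at the coarsest level and about $B^{-1-2r_2}$ at the levels $2^j\approx B$. These are the two restrictions in \eqref{eq:s}. If $r_2<r_1$, one can take $s>r_2-1/2$. In that case the rate \eqref{eq:APP}, conjectured in \cite[Section 4.1]{APP} to be optimal up to a $\log\log$ factor, is not optimal over $\cS$ under Assumption \ref{ass}. We do not prove a lower bound.
\end{remark}

\section{Auxiliary results and proofs}\label{sec:proofs}

\subsection{Auxiliary results}

\begin{proposition}\label{prop:LS}
Under the assumptions of Theorem \ref{thm:weak}, $\E\|\est-\varphi\|_{N,n}^2\lesssim\eta^{\gamma'}$ for some $\gamma'>0$.
\end{proposition}

\begin{proof}
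Let $\varphi^*\in\cS_{A,J}$ be the truncation of the wavelet expansion of $\varphi$, and put $g=\est-\varphi^*\in2\cS$ and $\zeta_{ij}=Y_{ij}-\sigma^i_{t_j}$. Comparing the values of the criterion \eqref{eq:est} at $\est$ and at $\varphi^*$, we find
\[
\|\est-\varphi\|_{N,n}^2\le\|\varphi^*-\varphi\|_{N,n}^2+\frac2{Nn}\sum_{i,j}(g\star\mu^N_{t_j})(X^i_{t_j})\,\zeta_{ij}.
\]
By Fourier inversion and Lemma \ref{lem:class}, the last term is $\lesssim\int\omega(u)|Z(u)|\,du$, where
\[
Z(u)=\frac1{Nn}\sum_{i,j}\widehat{\mu^N_{t_j}}(u)\,e^{\ii uX^i_{t_j}}\,\zeta_{ij}.
\]

To bound $Z$, write $\zeta_{ij}=\sigma^i_{t_j}\epsilon_{ij}+e_{ij}$ with $\epsilon_{ij}=\sqrt{\pi/(2\dn)}\,|W^i_{t_{j+1}}-W^i_{t_j}|-1$. Given the past at time $t_j$, the variables $\epsilon_{1j},\dots,\epsilon_{Nj}$ are independent and centred, with variance $\pi/2-1$. The corresponding terms of $Z(u)$ are therefore orthogonal, and their sum has $L^2(\P)$-norm $\lesssim(Nn)^{-1/2}$. Next, $\mathcal H_2)$ and the inequality $||x|-|y||\le|x-y|$ give
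\[
|e_{ij}|\lesssim\dn^{-1/2}\Big(\dn+\Big|\int_{t_j}^{t_{j+1}}(\sigma^i_t-\sigma^i_{t_j})\,dW^i_t\Big|\Big).
\]
Since $\sigma^i_t=N^{-1}\sum_{i'}\varphi(X^i_t-X^{i'}_t)$, the H\"older bound on $\varphi$ and \eqref{eq:X} imply $\E|\sigma^i_t-\sigma^i_{t_j}|^2\lesssim|t-t_j|^\alpha$. Hence $\E e_{ij}^2\lesssim\dn^\alpha$, and altogether $\sup_u\E|Z(u)|\lesssim\dn^{\alpha/2}$.

It remains to bound the bias. A discarded wavelet of level $j<J$ vanishes at every $x$ with $|x|\le A-2c_0$. By Lemma \ref{lem:class},
\[
|\varphi^*-\varphi|(x)\lesssim2^{-Jr_2}+\mathbf 1_{\{|x|>A-2c_0\}}.
\]
Jensen's inequality and the tail bound in \eqref{eq:X} give
\[
\E\|\varphi^*-\varphi\|_{N,n}^2\le\max_{i,i',j}\E\big[(\varphi^*-\varphi)^2(X^i_{t_j}-X^{i'}_{t_j})\big]\lesssim2^{-2Jr_2}+e^{-c_2A^2}.
\]
By \eqref{eq:sieve}, all these terms are bounded by a positive power of $\eta$.
\end{proof}

The next lemma is the core of the deconvolution step. It says that a band-limited function which is almost annihilated by $\mu_0$ cannot be concentrated at a point. Recall that a function $g\in L^2(\R)$ with compactly supported Fourier transform is entire, and so is $g\star\mu_0$.

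\begin{lemma}\label{lem:nik}
Assume \eqref{eq:mgf}. There is $C_0>0$, depending only on $a$, with the following property. If $1\le k\le B$, $g\in L^2(\R)$ and $\widehat g$ is supported in $[-k,k]$, then
\[
|g(0)|\le C_0\,kB^{-1/2}\|g\|_2+e^{C_0kB}\varepsilon,
\qquad\text{where }\ \varepsilon=\sup_{z\in\C,\ |z|\le2B}|(g\star\mu_0)(z)|.
\]
\end{lemma}

\begin{proof}
Put $\kappa=ek$ and $d=\lceil(6a+4)\kappa B\rceil$. Let $H$ be the Hilbert space of entire functions with orthonormal basis $(\kappa z)^p/p!$, $p\ge0$, so that
\[
\|F\|_H^2=\sum_{p\ge0}\kappa^{-2p}|F^{(p)}(0)|^2,\qquad|F(z)|\le e^{\kappa|z|}\|F\|_H.
\]
Differentiation has norm $\kappa$ on $H$. By Taylor's formula, translation by $y$ has norm at most $e^{\kappa|y|}$. So, by \eqref{eq:mgf}, the operator $\cK F=F\star\mu_0$ has norm at most $e^{a\kappa^2}$.

\smallskip\noindent
\emph{Step 1: there are few small singular values.}
Let $\mathcal P\subset H$ be the space of polynomials of degree less than $d$, and let $P$ be the orthogonal projection onto it. The operator $\cK$ preserves degrees and leading coefficients. Its restriction to $\mathcal P$ thus has determinant one, and the product of its $d$ singular values equals one. Let $V\subset\mathcal P$ be spanned by the right singular vectors with singular value at most $e^{-d/2}$, and let $m=\dim V$. Then $1\le e^{-md/2}e^{a\kappa^2d}$. Consequently
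\begin{equation}\label{eq:svd}
m\le2a\kappa^2,\qquad\dist_H(G,V)\le e^{d/2}\|\cK G\|_H\quad\text{for all }G\in\mathcal P.
\end{equation}

\smallskip\noindent
\emph{Step 2: translates of $g$ are close to $V$.}
Let $F=g(\cdot-x_0)$ with $x_0\in[-B,B]$. Fourier inversion and the Cauchy--Schwarz inequality give $|F^{(p)}(0)|\le k^{p+1/2}\|g\|_2$, whence
\[
\|F-PF\|_H\le2e^{-d}\sqrt k\,\|g\|_2.
\]
Since $|\cK F|\le\varepsilon$ on the disk $|z|\le B$, Cauchy's estimates give
\[
\|P\cK F\|_H\le\sum_{p<d}\frac{p!\,\varepsilon}{(\kappa B)^p}\le d\,(6a+5)^d\,\varepsilon.
\]
Now apply \eqref{eq:svd} to $G=PF$, noting that $\cK PF=P\cK F-P\cK(F-PF)$. We get
\[
\dist_H(F,V)\le4e^{a\kappa^2-d/2}\sqrt k\,\|g\|_2+e^{d/2}d\,(6a+5)^d\,\varepsilon.
\]
As $\kappa\le3B$, the choice of $d$ ensures $\kappa B+a\kappa^2-d/2\le-\kappa B$. Moreover $\sqrt k\,e^{-\kappa B}\le B^{-1/2}$. Therefore some $v\in V$ satisfies
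\begin{equation}\label{eq:close}
\sup_{[-B,B]}|F-v|\le e^{\kappa B}\dist_H(F,V)\le\delta:=4B^{-1/2}\|g\|_2+e^{c_3kB}\varepsilon,
\end{equation}
where $c_3$ depends only on $a$.

\smallskip\noindent
\emph{Step 3: choice of the translate.}
Let $v_1,\dots,v_m$ be a basis of $V$ that is orthonormal in $L^2(-B,B)$. The function $\sum_p|v_p|^2$ has integral $m$, so it is at most $m/(2B)$ at some $x_0\in[-B,B]$. By the Cauchy--Schwarz inequality,
\[
|v(x_0)|\le\sqrt{m/(2B)}\,\|v\|_{L^2(-B,B)}\qquad\text{for every }v\in V.
\]
Use \eqref{eq:close} with this $x_0$:
\[
|g(0)|=|F(x_0)|\le\delta+\sqrt{m/(2B)}\,\big(\|g\|_2+\sqrt{2B}\,\delta\big).
\]
Since $\sqrt m\le\sqrt{2a}\,ek$, the lemma follows.
\end{proof}

To apply the lemma we need low-pass kernels with very small tails. For $k,B\ge1$, let $q=\lceil kB\rceil$ and
\[
\rho_k(z)=\frac{\sin(2kz)}{\pi z}\Big(\frac{\sin(kz/q)}{kz/q}\Big)^q.
\]
Its Fourier transform is the convolution of $\mathbf 1_{[-2k,2k]}$ with $q$ uniform densities on $[-k/q,k/q]$. Hence $0\le\widehat\rho_k\le1$, $\widehat\rho_k=1$ on $[-k,k]$, and $\widehat\rho_k=0$ outside $[-3k,3k]$. From $|\sin z|\le e^{|\operatorname{Im}z|}(1\wedge|z|)$ and $q\le2kB$ we also get
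\begin{equation}\label{eq:rho}
|\rho_k(z)|\le k\,e^{3k|\operatorname{Im}z|}\Big(1\wedge\frac{2B}{|z|}\Big)^{kB},\qquad z\in\C.
\end{equation}

\begin{lemma}\label{lem:low}
Let $D=3+2e^{3C_0+8}$. If $f\in2\cS$ satisfies \eqref{eq:small} and $1\le k\le B/3$, then
\[
\sup_{|x|\le B}|(f\star\rho_k)(x)|\lesssim kB^{-1/2}\big(\|f\|_2+e^{-B}\big).
\]
\end{lemma}

\begin{proof}
Fix $x\in[-B,B]$ and apply Lemma \ref{lem:nik}, with $3k$ in place of $k$, to $g=(f\star\rho_k)(x+\cdot)$. We have $\|g\|_2\le\|f\|_2$ and
\[
(g\star\mu_0)(z)=\int(f\star\mu_0)(y)\,\rho_k(x+z-y)\,dy.
\]
If $|z|\le2B$ and $|y|>DB$, then $|x+z-y|\ge(D-3)B$. Splitting the integral at $|y|=DB$ and using \eqref{eq:small} and \eqref{eq:rho}, we obtain
\[
e^{3C_0kB}\varepsilon\le k\,e^{(3C_0+6)kB}\Big(e^{-DB^2}+\|f\|_1\Big(\frac2{D-3}\Big)^{kB}\Big)\lesssim ke^{-2kB}\le kB^{-1/2}e^{-B}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:stab}}\label{sec:stab}

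\begin{proof}
Take $D$ from Lemma \ref{lem:low} and write $c_{jl}=\langle f,\psi_{jl}\rangle$. By \eqref{eq:s}, we can fix $\tau>0$ with $2s(1+3\tau)<2r_2+1$. Let $M\ge2\vee c_0$ be a constant to be chosen at the end; no implicit constant below depends on it. For each level $j$ set
\[
\lambda_j=M2^{\tau j},\qquad k_j=2^j\lambda_j,\qquad n_j=\frac{B}{2^j\lambda_j^3},\qquad\Lambda_j=\{l\in\Z:1+|l|\le n_j\}.
\]

\smallskip\noindent
\emph{Coefficients outside $\Lambda_j$.}
Since $2r_1\ge2s+1$, we have $\sum_{l\notin\Lambda_j}(1+|l|)^{-2r_1}\lesssim n_j^{-2s}$; this is also true when $n_j<1$. The definition of $\cS$ and the choice of $\tau$ give
\begin{equation}\label{eq:out}
\sum_j\sum_{l\notin\Lambda_j}c_{jl}^2\lesssim\sum_j2^{-j(2r_2+1)}n_j^{-2s}\lesssim M^{6s}B^{-2s}.
\end{equation}

\smallskip\noindent
\emph{Coefficients in $\Lambda_j$.}
Suppose that $\Lambda_j$ is not empty. Then $n_j\ge1$, so $1\le k_j\le B/M^2\le B/3$. For $l\in\Lambda_j$ we have $c_0(1+|l|)\le B$, so $\psi_{jl}$ is supported in $[-B,B]$. Decompose
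\[
c_{jl}=\langle f\star\rho_{k_j},\psi_{jl}\rangle+h_l,\qquad h_l=\langle f-f\star\rho_{k_j},\psi_{jl}\rangle.
\]
Lemma \ref{lem:low}, together with $\|\psi_{jl}\|_1\lesssim2^{-j/2}$ and $\#\Lambda_j\le2n_j$, shows that
\begin{equation}\label{eq:lowpart}
\sum_{l\in\Lambda_j}\langle f\star\rho_{k_j},\psi_{jl}\rangle^2\lesssim\frac{n_j2^{-j}k_j^2}{B}\big(\|f\|_2^2+e^{-2B}\big)=\lambda_j^{-1}\big(\|f\|_2^2+e^{-2B}\big).
\end{equation}
For the second part, put $G=\sum_{l\in\Lambda_j}h_l\psi_{jl}$ and $\Sigma=\sum_{l\in\Lambda_j}h_l^2=\langle f-f\star\rho_{k_j},G\rangle$. The Fourier transform of $f-f\star\rho_{k_j}$ vanishes on $[-k_j,k_j]$ and is dominated by $|\widehat f|$. By Plancherel's identity, the substitution $u=2^jv$, and the decay of $\widehat\xi$ and $\widehat\psi$ with $w>1$,
\[
\Sigma^2\le\|f\|_2^2\int_{|u|>k_j}|\widehat G(u)|^2du
\lesssim\|f\|_2^2\int_{|v|>\lambda_j}\Big|\sum_{l\in\Lambda_j}h_le^{-\ii lv}\Big|^2\frac{dv}{v^2}
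\lesssim\|f\|_2^2\,\frac{\Sigma}{\lambda_j}.
\]
The last step uses Parseval's identity on consecutive intervals of length $2\pi$. Thus
\begin{equation}\label{eq:highpart}
\sum_{l\in\Lambda_j}h_l^2\lesssim\lambda_j^{-1}\|f\|_2^2.
\end{equation}

\smallskip\noindent
\emph{Conclusion.}
We have $\sum_j\lambda_j^{-1}\lesssim M^{-1}$. Summing \eqref{eq:lowpart} and \eqref{eq:highpart} over $j$ and adding \eqref{eq:out} gives
\[
\|f\|_2^2\le\frac{c_4}{M}\big(\|f\|_2^2+e^{-2B}\big)+c_4M^{6s}B^{-2s}.
\]
Choose $M\ge2c_4$ and move the term containing $\|f\|_2^2$ to the left-hand side. This yields $\|f\|_2^2\lesssim B^{-2s}$.
\end{proof}

\end{document}
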